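# The Nordhaus–Gaddum maximum of the positive square energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s^+(G)$ be the sum of the squares of the positive adjacency eigenvalues of a graph $G$. For every order $n$ we determine the maximum of $\sqrt{s^+(G)}+\sqrt{s^+(\overline G)}$ and all graphs attaining it. This proves a conjecture of Elphick and Aouchiche. It also strengthens the theorem of Cheng and Weng on the sum of the spectral radii of $G$ and $\overline G$: the same bound holds when the spectral radius is replaced by the Euclidean norm of all positive eigenvalues.

## 1. Introduction

Let $G$ be a simple graph of order $n\ge2$ with adjacency eigenvalues $\lambda_1(G)\ge\dots\ge\lambda_n(G)$. Write $x_+=\max(x,0)$ and
$$s^+(G)=\sum_i \lambda_i(G)_+^2,\qquad \Phi(G)=\sqrt{s^+(G)}+\sqrt{s^+(\overline G)}.$$
For $0\le q\le n-1$, the *complete split graph* $CS(n,q)$ is the join of $K_q$ with $n-q$ isolated vertices. Put $\rho_n=\frac{4n-5}{3}+f(n)$, where
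$$f(n)=\begin{cases}\frac16\big(\sqrt{(3n-1)^2+8}-(3n-1)\big),& n\equiv0\pmod 3,\\[2pt] \frac16\big(\sqrt{(3n-2)^2+8}-(3n-2)\big),& n\equiv1\pmod 3,\\[2pt] 0,& n\equiv2\pmod 3.\end{cases}$$

### Previous results

Nikiforov [10] conjectured that $\lambda_1(G)+\lambda_1(\overline G)\le\frac43n+O(1)$. After progress by Csikvári [5], Terpai [11] proved the bound $\frac43n-1$. Agarwal et al. [1] recently gave a short proof of it. The exact bound
$$\lambda_1(G)+\lambda_1(\overline G)\le\rho_n \tag{1.1}$$
was conjectured by Stevanović and by Aouchiche et al. [2]. It was proved for large $n$ by Liu [8], and for all $n$, with the extremal graphs, by Cheng and Weng [3].

Clearly $\lambda_1(G)+\lambda_1(\overline G)\le\Phi(G)$. Elphick and Aouchiche [6] conjectured that $\Phi(G)\le\frac43n-1$, and more precisely that the maximum of $\Phi$ is $\rho_n$ [6, Conjecture 3]. They proved $\Phi(G)<\sqrt2\,n$. They also derived $\Phi(G)\le\sqrt2\,(n-1)$ from the square-energy conjecture, which Liu, Tang and Zhang [9] have since proved. To my knowledge this is the best previous bound on $\Phi$, so even the constant $\frac43$ was open.

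### New results

**Theorem 1.** *Every graph $G$ of order $n\ge2$ satisfies*
$$\sqrt{s^+(G)}+\sqrt{s^+(\overline G)}\le\rho_n .$$
*Equality holds if and only if $G$ or $\overline G$ is $CS(n,\lfloor n/3\rfloor)$ or, when $n\equiv2\pmod3$, $CS(n,\lceil n/3\rceil)$.*

We deduce this from the following statement.

**Theorem 2.** *If neither $G$ nor $\overline G$ is a complete split graph, then $\Phi(G)<\frac{4n-5}{3}$.*

By Theorem 1, the bound (1.1) remains true, with the same extremal graphs, if $\lambda_1$ is replaced by the $\ell_p$-norm of the positive eigenvalues for any $2\le p\le\infty$. The theorem of Cheng and Weng is the case $p=\infty$. This range of $p$ is best possible. Paley graphs are self-complementary and have the eigenvalue $(\sqrt n-1)/2$ with multiplicity $(n-1)/2$, so no bound linear in $n$ holds for $p<2$.

The proof does not use (1.1) or any computer calculation. Its main tool is a quartic identity for the joint spectrum of $G$ and $\overline G$ (Section 3). Eigenvalues in $(-1,0)$ enter this identity with the wrong sign, and we control them by deleting vertices from induced paths (Section 4). The rest consists of elementary inequalities.

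We use Cauchy interlacing and Weyl's inequalities freely. A *cograph* is a graph with no induced $P_4$. We use two standard facts [4] about a cograph with at least two vertices: it or its complement is disconnected, and it has *twins*, that is, two vertices with the same neighbours among the other vertices.

## 2. Unions of cliques and small graphs

Throughout, $r=\sqrt{s^+(G)}$, $\bar r=\sqrt{s^+(\overline G)}$ and $\Phi=r+\bar r$.

Let $G$ be a disjoint union of cliques of orders $k_i+1$, so that $r^2=\sum k_i^2$. The adjacency matrix of $\overline G$ is the all-ones matrix $J$ minus a positive semidefinite matrix. It therefore has at most one positive eigenvalue, and $\bar r=\lambda_1(\overline G)$. The eigenvalue equation gives $\sum (k_i+1)/(\bar r+k_i+1)=1$. Hence
$$n-1-\bar r=\sum_i\frac{k_i(k_i+1)}{\bar r+k_i+1}\ge\frac{r^2+\sum k_i}{\Phi+1}.$$
Substituting $\bar r=\Phi-r$ and rearranging,
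$$\frac34(\Phi+1)\Big(\Phi-\frac{4n-5}3\Big)\le\frac14-\Big(r-\frac\Phi2\Big)^2-\Big(\sum k_i-r\Big).\tag{2.1}$$
If at least two $k_i$ are positive, then $(\sum k_i)^2-r^2\ge\sum k_i$. So $\sum k_i-r>\frac12$, and the right side of (2.1) is negative. Otherwise $\overline G$ is a complete split graph. This proves Theorem 2 when $G$ or $\overline G$ is a disjoint union of cliques.

That case covers all graphs with $n\le4$ except $P_4$, the graph $P_3\cup K_1$, and its complement, the *paw*. We have $\Phi(P_4)=2\sqrt3<\frac{11}3$. The paw has characteristic polynomial $(\lambda+1)(\lambda^3-\lambda^2-3\lambda+1)$, so
$$\lambda_2(\text{paw})>0.3,\qquad \lambda_4(\text{paw})<-\sqrt2.\tag{2.2}$$
Thus $s^+(\text{paw})<8-1-2=5$ and $\Phi(\text{paw})<\sqrt5+\sqrt2<\frac{11}3$.

**Theorem 2 implies Theorem 1.** Suppose $\Phi\ge\frac{4n-5}3$. By Theorem 2 we may assume $\overline G=CS(n,q)$, so $r=n-q-1$. Now (2.1) gives $|2r-\Phi|\le1$ and $\Phi<\frac{4n-4}3$. Hence $2n-4\le3r\le2n-1$, that is, $n-2\le3q\le n+1$. These are exactly the values of $q$ in Theorem 1. For each of them, substitution in
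$$\Phi=n-q-1+\tfrac12\Big(q-1+\sqrt{(q-1)^2+4q(n-q)}\Big)$$
gives $\Phi=\rho_n$. ∎

**From now on, $n\ge5$ and neither $G$ nor $\overline G$ is a disjoint union of cliques.**

## 3. The joint spectrum

**Lemma 3.** *Let $A,B$ be the adjacency matrices of $G,\overline G$. Summing over the $2n$ eigenvalues of $A$ and $B$,*
$$\sum_\lambda\lambda(\lambda+1)(\lambda-n+1)(3\lambda-n+2)=6\operatorname{tr}(ABAB)\ge0 .$$

*Proof.* Put $C=A+B=J-I$, $m_k=\operatorname{tr}A^k+\operatorname{tr}B^k$, $D=\operatorname{tr}(ABC)$ and $Z=\operatorname{tr}(ABAB)$. Since $\operatorname{tr}(AB)=0$ and $C^2=(n-2)C+(n-1)I$, we have $\operatorname{tr}(ABC^2)=(n-2)D$. Expanding the powers of $A+B$ gives
$$n(n-1)(n-2)=\operatorname{tr}C^3=m_3+3D,$$
$$n(n-1)(n^2-3n+3)=\operatorname{tr}C^4=m_4+4(n-2)D-2Z.$$
Eliminating $D$ and using $m_2=n(n-1)$, we get
$$6Z=3m_4-4(n-2)m_3+(n^2-7n+7)m_2.$$
As $m_1=0$, this is the stated sum. Finally $Z\ge0$ because $A$ and $B$ have nonnegative entries. ∎

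### Scaling

Put
$$h=\frac{2n-1}6,\qquad \eta=\frac1{2h}\le\frac13,\qquad y(t)=t^2-\eta^2,\qquad H(t)=y(t)(t-2)^2 .$$
Replace each eigenvalue $\lambda$ by $t=(\lambda+\frac12)/h$. This gives numbers $t_1\ge\dots\ge t_n$ for $G$ and $\bar t_1\ge\dots\ge\bar t_n$ for $\overline G$. We have
$$\lambda(\lambda+1)=h^2y(t),\qquad (\lambda-n+1)(3\lambda-n+2)=3h^2\big((t-2)^2-1\big).$$
So the values of $m_1,m_2$ and Lemma 3 give, summing over all $2n$ numbers,
$$\sum t=3+\eta,\qquad \sum y(t)=9-\eta^2,\qquad \sum H(t)\ge9-\eta^2.\tag{3.1}$$
Write $a=t_1$ and $\bar a=\bar t_1$. Call the other $2n-2$ eigenvalues *secondary*.

### Intervals

Since $(A+\frac12I)+(B+\frac12I)=J$ is positive semidefinite of rank one,
$$t_1\ge-\bar t_n\ge t_2\ge-\bar t_{n-1}\ge\dots\ge-\bar t_2\ge t_n\ge-\bar t_1 .$$
Thus the intervals $[t_i,-\bar t_{n+2-i}]$, $2\le i\le n$, have disjoint interiors. If one of them has $0$ in its interior, cut it in two at $0$. Otherwise add the interval $[0,0]$. Then reflect in $0$ the intervals lying in $(-\infty,0]$.

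We obtain $n$ intervals $[p_j,q_j]\subset[0,\infty)$, $0\le j\le n-1$, with two properties:

- The $2n$ numbers $p_j,-q_j$ are the scaled secondary eigenvalues together with two extra zeros.
- Almost every point lies in at most two of the intervals.

By the second property, for any subfamily of total length $g$ and any nondecreasing function $k$,
$$\sum\int_{p_j}^{q_j}k(t)\,dt\ge2\int_0^{g/2}k(t)\,dt;\qquad\text{in particular}\quad\sum(q_j^2-p_j^2)\ge\frac{g^2}2.\tag{3.2}$$

Number the intervals so that $\alpha:=q_0=\max(-\bar t_n,-t_n)$ is the largest $q_j$, and $p_0$ is correspondingly $t_2$ or $\bar t_2$. Neither graph is complete, so both have $\lambda_2\ge0$. Hence $p_0\ge\eta$.

### Parameters

For a graph $F$ and $\sigma\ge0$, let
$$T_\sigma(F)=\sum_{i\ge2}(\lambda_i(F)+\sigma)_+ .$$
Let $L_1\ge L_2$ be the two numbers $T_0(G),T_0(\overline G)$, and let $L=L_1+L_2$. Put
$$\ell_j=(p_j-\eta)_+,\qquad R=\sum_j\ell_j^2,\qquad d_j=(\tfrac12-hp_j)_+,\qquad M=\sum_jd_j(1-d_j).$$
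The nonzero numbers $h\ell_j$ are exactly the positive secondary eigenvalues, so $\sum\ell_j=2\eta L$. Also
$$\sum_j(-y(p_j))_+=4\eta^2M,\qquad \sum_jy(p_j)=R+S,\quad\text{where } S:=4\eta^2(L-M).\tag{3.3}$$

## 4. Bounding $M$

The first lemma uses the twin elimination familiar from eigenvalue location in cographs [7].

**Lemma 4.** *A cograph $F$ of order $m$ and its complement together have exactly $m+1$ nonnegative eigenvalues.*

*Proof.* We prove by induction that, for all diagonal matrices $D,D'$ with diagonal entries in $(0,1)$, the matrices $A(F)+D$ and $A(\overline F)+D'$ together have $m+1$ positive eigenvalues. Taking $D=D'$ to be a small multiple of $I$ then gives the lemma. The case $m=1$ is clear.

Let $v,v'$ be twins and let $c=A(F)_{vv'}\in\{0,1\}$. Choose $\theta\in(0,1)$ with $\theta(D_{vv}-c)=(1-\theta)(D_{v'v'}-c)$. In the standard basis, replace $e_v,e_{v'}$ by $e_v-e_{v'}$ and $\theta e_v+(1-\theta)e_{v'}$. This shows that $A(F)+D$ is congruent to
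$$(D_{vv}+D_{v'v'}-2c)\oplus\big(A(F-v')+D''\big).$$
The only new diagonal entry of $D''$ is $\theta^2D_{vv}+(1-\theta)^2D_{v'v'}+2\theta(1-\theta)c\in(0,1)$. The first summand is positive if $c=0$ and negative if $c=1$. The same reduction applies to $\overline F$, and $c=0$ in exactly one of the two graphs. ∎

Let $\varphi=\lambda_2(P_4)=(\sqrt5-1)/2>0.618$. The next lemma is in the spirit of Zhang's $P_3$-removal lemma for square energies [12].

**Lemma 5.** *If $F$ contains an induced $P_4$ and $\sigma\ge0$, then there are vertices $v,v'$ with*
$$T_\sigma(F-v)\le T_\sigma(F)-\frac{\varphi+\sigma}4,$$
$$T_\sigma(F-v')+T_\sigma(\overline F-v')\le T_\sigma(F)+T_\sigma(\overline F)-\frac{\varphi+\sigma}2 .$$

*Proof.* By the spectral theorem, $A(F)+\sigma I\preceq \xi\xi^{\mathsf T}+P$ for a vector $\xi$ and a positive semidefinite matrix $P$ of trace $T_\sigma(F)$. Restrict this to a vertex set $U$. Weyl's inequality gives $\lambda_{i+1}(F[U])+\sigma\le\lambda_i(P[U])$, and so
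$$T_\sigma(F[U])\le\sum_{v\in U}P_{vv}.$$
Taking $U$ to be an induced $P_4$ gives a vertex $v$ with $P_{vv}\ge(\varphi+\sigma)/4$. Taking $U=V(F)\setminus\{v\}$ then gives the first claim. For the second, add the corresponding inequalities for $F$ and $\overline F$, and use that $P_4$ is self-complementary. ∎

**Lemma 6.** *If $G$ is not a cograph, then $L_2\ge\varphi(M+\frac12)$ and $L\ge1.98M+0.24$.*

*Proof.* Suppose we delete vertices one at a time and first reach a cograph after $k\ge1$ deletions. Let $F$ be the graph just before the last deletion. By Lemma 4 and interlacing, $F$ and $\overline F$ together have at least $n-k-1$ nonnegative secondary eigenvalues, and so do $G$ and $\overline G$. Hence at most $k+1$ of the $d_j$ are nonzero, and $M\le(k+1)/4$. Moreover $\lambda_2(F),\lambda_2(\overline F)\ge\varphi$.

First delete according to the first part of Lemma 5, with $\sigma=0$. This gives
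$$T_0(G)\ge\varphi+(k-1)\varphi/4\ge\varphi(M+\tfrac12).$$
The same holds for $\overline G$, which proves the first claim.

Now start again and delete according to the second part of Lemma 5, with $\sigma=\frac38$. Since $\sigma\le\frac12$,
$$L+\sigma n-\sum_j\min(\sigma,d_j)=T_\sigma(G)+T_\sigma(\overline G)\ge\sigma(n-k-1)+2\varphi+(k-1)\frac{\varphi+\sigma}2.$$
Equivalently,
$$L\ge\sum_j\min(\sigma,d_j)+(k+1)\frac{\varphi-\sigma}2+(\varphi-\sigma).$$
Here $\varphi-\sigma>0.243$. For every $d\ge0$ we have
$$\min(\tfrac38,d)+0.1215\ge1.98\,d(1-d),$$
because $0.4965>1.98/4$ and $0.98^2<4\cdot1.98\cdot0.1215$. Summing over the at most $k+1$ nonzero $d_j$ proves the second claim. ∎

**Proposition 7.** *We have $6L+1\ge8M$, and one of the following holds.*

**(A)** *There is a number $W\in[0,n/100]$ with*
$$L+W\ge2M+\tfrac14,\qquad \tfrac23L_1+\tfrac{11}6L_2\ge2M+\tfrac12+\tfrac W2 .$$

**(B)** *One interval is $[0,0]$ and all others have $p_j\ge\eta$, so $M=\frac14$. Moreover $0.3\le L\le1.5$, and at least two of the $q_j$ are at least $(2\sqrt2-1)\eta$.*

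*Proof.* Suppose $G$ is not a cograph. Take $W=0.02M+0.01$, which is at most $n/100$ because $M\le n/4$. By Lemma 6, $L+W\ge2M+\frac14$ and
$$\tfrac23L_1+\tfrac{11}6L_2=\tfrac23L+\tfrac76L_2\ge2.04M+0.52 .$$
So (A) holds. Lemma 6 also gives $6L\ge8M$.

Suppose $G$ is a cograph. By Lemma 4, exactly $n-1$ of the $p_j$ are at least $\eta$. Cutting an interval would have produced two $p_j$ equal to $0$. So the remaining interval is $[0,0]$, and $M=\frac14$.

One of $G,\overline G$ is disconnected. It is not a union of cliques, so it contains an induced $P_3\cup K_1$, and the other graph contains an induced paw. By (2.2) and interlacing, $L>0.3$ and both graphs have $\lambda_n\le-\sqrt2$. Thus $6L+1\ge8M$, and (B) holds if $L\le1.5$. If $L>1.5$, then (A) holds with $W=0$. ∎

## 5. First consequences of a counterexample

Assume for a contradiction that $\Phi\ge\frac{4n-5}3$. Put $u=(r+\frac12)/h$ and $\bar u=(\bar r+\frac12)/h$, so that $u+\bar u\ge4$. Define $x\ge0$ and $\delta\ge0$ by
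$$x=(u-a)+(\bar u-\bar a),\qquad 2\delta^2=u^2+\bar u^2-8 .$$
Since $r,\bar r\le\sqrt{n(n-1)}$, we have $u,\bar u<4$. So $u^2+\bar u^2\ge u^2+(4-u)^2$, which gives $|u-2|\le\delta$. Likewise $|\bar u-2|\le\delta$.

By the definition of $R$,
$$R=\big[(u-\eta)^2-(a-\eta)^2\big]+\big[(\bar u-\eta)^2-(\bar a-\eta)^2\big],\tag{5.1}$$
and both brackets are nonnegative. Therefore
$$R+2\eta x=u^2+\bar u^2-a^2-\bar a^2\ge x(4-2\delta-x).\tag{5.2}$$
Also $r-\lambda_1=\sum_{i\ge2}(\lambda_i)_+^2/(r+\lambda_1)\le T_0(G)/2$, and similarly for $\overline G$. Thus
$$x\le\eta L.\tag{5.3}$$

The first two relations in (3.1), with (3.3) and (5.2), become
$$g:=\sum_j(q_j-p_j)=a+\bar a-3-\eta\ge1-x-\eta,\tag{5.4}$$
$$\sum_jy(q_j)=1-\eta^2-2\delta^2-S+2\eta x.\tag{5.5}$$
In (5.5) we used that the two extra zeros contribute $2y(0)=-2\eta^2$. By (3.2) and (3.3), the left side of (5.5) is at least $R+S+g^2/2$. So
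$$R+2\delta^2+2S+\eta^2+\tfrac12g^2\le1+2\eta x.\tag{5.6}$$

**Lemma 8.** *We have*
$$R+2\delta^2\le1,\qquad x\le0.55R,\qquad H(a)+H(\bar a)\le16\delta^2+6.5x^2 .$$

*Proof.* Proposition 7 and (5.3) give $2S+\eta^2\ge2\eta^2L\ge2\eta x$. So the first claim follows from (5.6).

By (5.1),
$$(a-\eta)^2\ge(\tfrac53-\delta)^2-(1-2\delta^2)\ge\tfrac{23}{27}>0.92^2,$$
and the same holds for $\bar a$. Then (5.1) gives $R\ge1.84x$, which implies the second claim.

For the third, use $H(t)\le t^2(t-2)^2$ and $\delta^2\le\frac12$. If $a,\bar a\le2$, the sum is at most $4(4-a-\bar a)^2\le4x^2$. If $a,\bar a\ge2$, it is at most $2\delta^2(2+\delta)^2\le16\delta^2$.

Otherwise, by symmetry, $2-\delta-x\le a\le2\le\bar a\le2+\delta$. Then $a(2-a)\le(2-\delta)(\delta+x)$, both when $a\le2-\delta$ and when $a\ge2-\delta$. So the sum is at most
$$(2-\delta)^2(\delta+x)^2+\delta^2(2+\delta)^2\le9\delta^2+8\delta x+4x^2\le16\delta^2+6.5x^2.\qquad∎$$

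## 6. Case (A)

Write
$$\ell=\ell_0=p_0-\eta,\quad w=\sqrt R,\quad z=1-\alpha,\quad \omega=1-\alpha^2,\quad \Delta=2S-2\eta\ell .$$
We have $\ell\le2\eta L_1$ and
$$w\le2\eta\sqrt{L_1^2+L_2^2}\le2\eta(L_1+\tfrac12L_2)\le3\eta L_1.$$
So (A) gives
$$2S-4\eta^2L_1=4\eta^2(L_1+2L_2-2M)\ge2\eta^2+2\eta^2W+\tfrac23\eta w.$$
It follows that
$$\Delta\ge2\eta^2+2\eta^2W+\tfrac23\eta w,\qquad 2S\ge2\eta^2+2\eta w.\tag{6.1}$$

### Step 1: $w\ge3.6x$ and $x\le0.185$

If $w\le0.4$, both claims follow from $x\le0.55w^2$. Let $w>0.4$. In (5.6), insert (5.2), the bound on $2S$ from (6.1), and
$$\tfrac12g^2\ge0.8g-0.32\ge0.48-0.8x-0.8\eta .$$
After discarding one term $\eta^2$, we get
$$3.2x-1.5x^2+2(\delta-\tfrac x2)^2+2\eta^2+\eta(2w-0.8-4x)\le0.52.\tag{6.2}$$
With $\mu=\eta-x$ and $\nu=\delta-\frac x2$, this implies
$$3.2x-3.5x^2+2\mu^2+2\nu^2\le0.52.$$
By Lemma 8, $x\le0.55$. Since $3.2x-3.5x^2>0.52$ on $[0.22,0.55]$, we get $x<0.22$. Hence $2.43x+2\mu^2+2\nu^2\le0.52$, and
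$$14x+2\eta+2\delta=17x+2\mu+2\nu\le3.64+(2\mu-14\mu^2)+(2\nu-14\nu^2)<4 .$$
Now (5.2) gives $R\ge13x^2$, so $w\ge3.6x$.

If $0.185\le x<0.22$, the left side of (6.2) is therefore at least $0.54+2\eta^2-0.21\eta>0.53$. This is impossible, so $x\le0.185$.

In particular, (6.1) yields
$$\Delta\ge2\eta^2+2\eta^2W+2.4\eta x>4\eta x-\tfrac38x^2.\tag{6.3}$$

### Step 2: the intervals other than $[p_0,q_0]$

Put $\gamma=\sum_{j\ge1}(q_j-p_j)$ and $\varepsilon=\sum_{j\ge1}y(q_j)$. We claim that
$$z>0,\qquad x\le z,\qquad \ell\le\gamma\le2\sqrt z.\tag{6.4}$$

By (5.4) and (5.5),
$$\gamma\ge\ell+z-x,\qquad \omega=2\delta^2+S-2\eta x+\varepsilon.\tag{6.5}$$
By (3.2) and (3.3), $\varepsilon\ge R+S-\ell^2-2\eta\ell+\frac12\gamma^2$. Together with (6.3), this gives
$$2\omega+\tfrac34x^2>4\delta^2+2(R+2\eta x-\ell^2)+\gamma^2.\tag{6.6}$$
Since $R\ge\ell^2$, inequality (5.2) shows that the right side is at least
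$$4\delta^2+x(4-2\delta-x)+\gamma^2-\ell^2\ge4x-\tfrac54x^2+\gamma^2-\ell^2 .$$

Suppose $x>z$. Then $\gamma^2-\ell^2\ge2\ell(\gamma-\ell)\ge-2\alpha(x-z)$. Using $2\omega=4z-2z^2$, we obtain
$$0>4(x-z)-2(x^2-z^2)-2(1-z)(x-z)=2(x-z)(1-x)>0,$$
which is absurd. So $x\le z$, and $\gamma\ge\ell$ by (6.5). Finally, (6.6) gives $\gamma^2<2\omega+\frac34z^2\le4z$. This proves (6.4).

### Step 3: the quartic inequality

Put $\zeta=2\eta x+4\eta^2W$. Since $x\le0.185$, $W\le n/100$ and $\eta n\le\frac53$, we have $\zeta\le0.44\eta$.

As $q_j\ge p_j$, relations (3.3), (6.5) and (A) give
$$\eta^2+\sum_{j\ge1}y(q_j)_+\le\eta^2+\varepsilon+4\eta^2M\le\omega+2\eta x+4\eta^2(2M+\tfrac14-L)\le\omega+\zeta .$$
Hence $q_j^2\le\min(\alpha^2,\omega+\zeta)$ for $j\ge1$. Since $\alpha^2+\omega=1$, it follows that
$$\sum_{j\ge1}y(q_j)q_j^2\le(\omega+\zeta)\min(\alpha^2,\omega+\zeta)\le\omega\min(\alpha^2,\omega)+\zeta.\tag{6.7}$$
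It also follows that $q_j\le\sqrt{(1+\zeta)/2}\le0.71+0.16\eta$ for $j\ge1$.

Let $k(t)=8t-16t^2$ for $0\le t\le\frac14$ and $k(t)=1$ for $t\ge\frac14$. This function is nonnegative and nondecreasing. We claim that $H'\ge k$ on $[0,\,0.71+0.16\eta]$. We have
$$H'(t)=\chi(t)+2(2-t)\eta^2,\qquad\text{where }\chi(t)=8t-12t^2+4t^3 .$$

- On $[0,\frac14]$, clearly $\chi\ge k$.
- On $[\frac14,0.71]$, $\chi$ is concave, with $\chi(\frac14)>1$ and $\chi(0.71)>1.06$.
- On the remaining part, $\chi'\ge-4$ gives $H'\ge1.06-0.64\eta+2\eta^2>1$.

By (3.2), $\gamma\ge\ell$ and $k(t)\ge8t-16t^2$, we conclude that
$$\sum_{j\ge1}\big(H(q_j)-H(p_j)\big)\ge2\ell^2-\tfrac43\ell^3 .$$
Since $H(q)+H(-q)=8y(q)+2y(q)q^2$, this and (6.7) give
$$\sum_{j\ge1}\big(H(p_j)+H(-q_j)\big)\le8\varepsilon+2\omega\min(\alpha^2,\omega)+2\zeta-2\ell^2+\tfrac43\ell^3.\tag{6.8}$$

For the interval $[p_0,q_0]$, use $\eta\le p_0\le\alpha<1$ and $(2+\alpha)^2\le9-3\omega$ to get
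$$H(p_0)\le\ell^2(2-\ell)^2+8\eta\ell,\qquad H(-\alpha)\le9-9\eta^2-9\omega-3\alpha^2\omega+3\eta^2.\tag{6.9}$$

The two extra zeros contribute $2H(0)=-8\eta^2$, so (3.1) says that
$$H(a)+H(\bar a)+\sum_{j\ge0}\big(H(p_j)+H(-q_j)\big)\ge9-9\eta^2 .$$
Insert Lemma 8, (6.8) and (6.9). By (6.5), $8\varepsilon=8\omega-16\delta^2-4\Delta-8\eta\ell+16\eta x$. The result is
$$\omega+3\alpha^2\omega-2\omega\min(\alpha^2,\omega)\le\psi(\ell)+6.5x^2+\big[3\eta^2+16\eta x+2\zeta-4\Delta\big],$$
where $\psi(\ell)=2\ell^2-\frac83\ell^3+\ell^4$. By the first inequality in (6.3), the bracket is at most $10.4\eta x-5\eta^2\le5.5x^2$. Therefore
$$\omega+3\alpha^2\omega-2\omega\min(\alpha^2,\omega)\le\psi(\ell)+12x^2.\tag{6.10}$$

### Step 4: the contradiction

The left side of (6.10) equals $4\omega-5\omega^2$ if $\omega\le\frac12$, and $1-\alpha^4$ if $\omega\ge\frac12$. The function $\psi$ is increasing on $[0,\infty)$, since $\psi'(\ell)=4\ell(1-\ell)^2$.

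Suppose $z\ge\frac16$. Then $\omega\ge\frac{11}{36}>0.3$, so the left side of (6.10) is at least $\frac34$. The right side is at most
$$\psi(1)+12(0.185)^2=\tfrac13+0.4107<\tfrac34,$$
a contradiction.

Suppose $0<z<\frac16$. Then $\omega=2z-z^2<\frac12$, and the left side is at least $8z-24z^2$. By (6.4), the right side is at most
$$\psi(2\sqrt z)+12z^2=8z-\tfrac{64}3z^{3/2}+28z^2.$$
Hence $\sqrt z\ge\frac{16}{39}$, so $z\ge\frac{256}{1521}>\frac16$. This is again a contradiction, so case (A) is impossible.

## 7. Case (B)

Discard the interval $[0,0]$. In this section, sums run over the other $n-1$ intervals, for which $y(q_j)\ge0$. By (5.5) and (5.3),
$$\sum y(q_j)=1+\eta^2-2\delta^2-4\eta^2L+2\eta x\le1+\eta^2-2\eta^2L.\tag{7.1}$$

Let $\beta$ be the second largest $q_j$. Put $\beta_0=(2\sqrt2-1)\eta$ and $y_0=y(\beta_0)=4(2-\sqrt2)\eta^2$. By (B), $\alpha\ge\beta\ge\beta_0$. So (7.1) gives
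$$1-\alpha^2\ge y_0+2\eta^2(L-1)>0,\qquad \beta^2\le\tfrac12(1+3\eta^2)\le\tfrac23.\tag{7.2}$$
Define
$$Q(q)=9y(q)-H(-q)=(q-\eta)(q+\eta)(1-q)(5+q).$$
On $[\eta,1]$ we have $Q(q)\ge3y(q)(1-q^2)\ge0$. We bound $\sum Q(q_j)$ from both sides.

**Lower bound.** The function $Q$ is log-concave on $(\eta,1)$, so $Q(\beta)\ge\min\{Q(\beta_0),Q(\sqrt{2/3})\}$. For $\eta\le\frac13$,
$$Q(\beta_0)\ge y_0(5-8.43\eta)\ge4\eta^2(2.9-5.1\eta),\qquad Q(\sqrt{2/3})\ge\tfrac59\ge4\eta^2(2.9-5.1\eta).$$

If $L\ge1$, then by (7.2) both $y(\alpha)$ and $1-\alpha^2$ are at least $y_0$. Their sum is $1-\eta^2$, so
$$Q(\alpha)\ge3y_0(1-\eta^2-y_0)\ge1.1\cdot4\eta^2.$$
Put $b=1.1$ if $L\ge1$, and $b=0$ otherwise. We have shown that
$$\frac1{4\eta^2}\sum Q(q_j)\ge2.9-5.1\eta+b.\tag{7.3}$$

**Upper bound.** By (3.1), the equality in (7.1), and Lemma 8,
$$\sum Q(q_j)\le10\eta^2-36\eta^2L+18\eta x+6.5x^2+\sum H(p_j).$$
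We have $\sum\ell_j=2\eta L\le1$. Lemma 8 and the Cauchy–Schwarz inequality give
$$18\eta x\le10\eta\sum\ell_j^2,\qquad 6.5x^2\le2R^2\le2\sum\ell_j^3 .$$
Since $(2-p)^2\le4-3p$ on $[0,1]$, we also have $H(p_j)\le(\ell_j^2+2\eta\ell_j)(4-3\ell_j-3\eta)$. Combining these bounds,
$$\sum Q(q_j)\le10\eta^2-\sum\ell_j\big[10\eta+6\eta^2-(4+\eta)\ell_j+\ell_j^2\big].$$
The bracket is a decreasing function of $\ell_j$ on $[0,1]$, and $\ell_j\le2\eta L\le1$. Hence
$$\frac1{4\eta^2}\sum Q(q_j)\le\Theta(\eta):=2.5-5L+4L^2-\eta(3L-L^2+2L^3).\tag{7.4}$$

**Comparison.** Fix $L\in[0.3,1.5]$ and regard $\Theta$ as an affine function of $\eta$. We have $\Theta(0)\le1.5$ if $L\le1$, and $\Theta(0)\le4$ in any case. So $\Theta(0)\le2.9+b$.

Next, $\Theta(\frac13)=2.5-6L+\frac{13}3L^2-\frac23L^3$ is convex in $L$ on $[0.3,1.5]$, with endpoint values $1.072$ and $1$. So $\Theta(\frac13)<1.2=2.9-\frac{5.1}3$.

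Therefore $\Theta(\eta)<2.9-5.1\eta+b$ for $0<\eta\le\frac13$. This contradicts (7.3) and (7.4).

Both cases of Proposition 7 are impossible, so $\Phi<\frac{4n-5}3$. This completes the proof of Theorem 2, and with it Theorem 1. ∎

## References

1. S. Agarwal, C. Antley, J. Aulenbacher, G. Brooks, I. Gonzalez, L. Hawranick, W. Linz, L. Lu, A. Williams, *Generalized Nordhaus–Gaddum inequalities for eigenvalues*, arXiv:2607.15941.
2. M. Aouchiche, F. K. Bell, D. Cvetković, P. Hansen, P. Rowlinson, S. K. Simić, D. Stevanović, *Variable neighborhood search for extremal graphs. 16. Some conjectures related to the largest eigenvalue of a graph*, European J. Oper. Res. 191 (2008), 661–676.
3. Y.-J. Cheng, C.-w. Weng, *Nordhaus–Gaddum inequality for the spectral radius of a graph of order n*, arXiv:2506.11401.
4. D. G. Corneil, H. Lerchs, L. Stewart Burlingham, *Complement reducible graphs*, Discrete Appl. Math. 3 (1981), 163–174.
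5. P. Csikvári, *On a conjecture of V. Nikiforov*, Discrete Math. 309 (2009), 4522–4526.
6. C. Elphick, M. Aouchiche, *Nordhaus–Gaddum and other bounds for the sum of squares of the positive eigenvalues of a graph*, Linear Algebra Appl. 530 (2017), 150–159; arXiv:1607.08258.
7. D. P. Jacobs, V. Trevisan, F. Tura, *Eigenvalue location in cographs*, Discrete Appl. Math. 245 (2018), 220–235.
8. L. Liu, *Graph limits and spectral extremal problems for graphs*, SIAM J. Discrete Math. 38 (2024), 590–608.
9. Y. Liu, Q. Tang, S. Zhang, *The positive and negative square-energy conjecture*, arXiv:2607.18031.
10. V. Nikiforov, *Eigenvalue problems of Nordhaus–Gaddum type*, Discrete Math. 307 (2007), 774–780.
11. T. Terpai, *Proof of a conjecture of V. Nikiforov*, Combinatorica 31 (2011), 739–754.
12. S. Zhang, *Extremal values for the square energies of graphs*, arXiv:2409.15504.
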